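\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title[Failure of decay for integrable data]{Failure of decay and scattering for nonlinear Schr\"odinger equations with small integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $iu_t+\Delta u=\pm|u|^pu$ on $\R^3$ with smooth integrable data. The free evolution of such data decays like $t^{-3/2}$, and we show that the nonlinear solution need not. For the focusing equation with $4/5<p<1$ we construct band-limited data of arbitrarily small $L^1$ norm whose solutions neither decay nor scatter. Hence the Strauss exponent $p=1$ is sharp for small integrable data, although small weighted data scatter below it. For $1<p<5/3$ and either sign, a generic small solution decays no faster than $t^{1-3p/2}$. This exponent is exact for the defocusing equation with $4/3<p<5/3$ and data of any size.
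\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
On $\R^3$ the free Schr\"odinger group satisfies
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_{L^r}\lesssim |t|^{-\beta_r}\|g\|_{L^{r'}},\qquad \beta_r=3\Big(\frac12-\frac1r\Big),\quad 2\le r\le\infty .
\end{equation}
It is an old question whether this decay passes to the solutions of
\begin{equation}\label{nls}
iu_t+\Delta u=\lambda|u|^pu,\qquad u(0)=u_0,\qquad \lambda=\pm1 .
\end{equation}
The equation is defocusing for $\lambda=1$ and focusing for $\lambda=-1$.

The positive results go back to Lin and Strauss \cite{LS}. Following \cite{FZ}, Fan, Staffilani and Zhao \cite{FSZ} proved $\|u(t)\|_{L^\infty}\lesssim t^{-3/2}$ for the defocusing cubic equation with data in $H^1\cap L^1$, and proposed the same conclusion for a list of other models. Decay at the linear rate has since been obtained for mass-critical equations in a range of $r$ \cite{FKVZ,QS}, for energy-critical equations \cite{Kow}, and for cubic data in $H^s\cap L^1$, $s>1/2$ \cite{SZ}. In each case an integrable datum gives a solution that decays like a free wave. This paper is about the limits of that principle.

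If $u$ decays like $t^{-3/2}$, the potential $|u|^p$ is integrable in time as soon as $p>2/3$. For \emph{weighted} data this heuristic predicts scattering correctly. Cazenave and Weissler \cite{CW} proved scattering for small data in $\Sigma=\{g\in H^1:xg\in L^2\}$ when $p>4/5$; see \cite{GOV,TY} for results down to $p>2/3$. Without weights, the theorem of Strauss \cite{Str} gives decay and scattering for small data in $H^1\cap L^{(p+2)'}$ when $p>1$.

In Strauss's space the restriction $p\geq 1$ is forced by the ground states $\mu^{2/p}Q(\mu x)$, which become small there as $\mu\to0$ if $p<1$. However, their $L^1$ norms are of size $\mu^{2/p-3}$ and tend to infinity. So ground states do not obstruct small data scattering in $H^1\cap L^1$ for any $p>2/3$, and one may suspect that the Strauss exponent is an artifact of the proof. As far as we know, this question has been open.

The paper makes two main points.
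\begin{enumerate}
\item The Strauss exponent is a \textbf{true threshold}. Just below it, arbitrarily small smooth integrable data can create a wave that never disperses.
\item Above it, the linear rate can still \textbf{fail generically}, even for defocusing intercritical equations, and we find the rate that replaces it.
\end{enumerate}

\subsection{Notations}
We write $\|\cdot\|_r$ for the $L^r(\R^3)$ norm and $\widehat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$. We set
\[
f(u)=|u|^pu,\qquad q=p+2,\qquad \alpha=\frac{3p}2,\qquad \beta=\beta_q=\frac\alpha q .
\]
Note that $\beta(p+1)<1$ exactly when $p<1$. A \emph{free wave} is a solution of $iv_t+\Delta v=0$. We use $J=x+2it\nabla$ and $|v|_J=|v|+|Jv|$. The Strichartz space is $S=L^\infty_tL^2_x\cap L^2_tL^6_x$. Finally,
\[
X=\{g\in L^1(\R^3):\ \widehat g(\xi)=0\text{ for }|\xi|\ge2\},
\]
with the $L^1$ norm. By Bernstein's inequality this norm controls every $W^{k,r}$ norm, $k\geq0$, $1\le r\le\infty$.

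\subsection{The statement of main results}

\begin{thm}\label{thm1}
Let $\lambda=-1$ and $4/5<p<1$. For every $\epsilon>0$ there is a Schwartz function $u_0\in X$ with $\|u_0\|_1\le\epsilon$ such that the global solution of \eqref{nls} satisfies
\[
\liminf_{t\to+\infty}\|u(t)\|_{p+2}>0 .
\]
In particular, $u$ does not scatter in $L^2$.
\end{thm}

For $1<p<4$ all small data in $X$ scatter, by \cite{Str}. Thus the exponent $1$ cannot be lowered, however many derivatives of the datum are assumed small in $L^1$. Throughout the range of Theorem \ref{thm1}, small data in $\Sigma$ do scatter \cite{CW}.

Above the Strauss exponent the same mechanism slows down the decay.

\begin{thm}\label{thm2}
Let $1<p<5/3$. If $\lambda=1$, let $\mathcal B$ be $X$ or $H^1\cap L^1$. If $\lambda=-1$, let $\mathcal B$ be a small open ball about $0$ in either space. For all $u_0$ in a dense $G_\delta$ subset of $\mathcal B$,
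\[
\limsup_{t\to+\infty}t^{\gamma}\|u(t)\|_r=\infty\qquad\text{for all }\gamma>\frac{3p}2-1\text{ and }2\le r\le\infty .
\]
In particular, the estimate $\|u(t)\|_\infty\le C(u_0)t^{-3/2}$ is false for these data.
\end{thm}

\begin{thm}\label{thm3}
Let $\lambda=1$, $4/3<p<2$ and $u_0\in H^1\cap L^1$. For $2\le r\le\infty$ and $t\ge2$,
\[
\|u(t)\|_r\le C(u_0,r)\,t^{-\min\{\beta_r,\ 3p/2-1\}},
\]
with an additional factor $\log t$ when $\beta_r=3p/2-1$.
\end{thm}

\begin{rem}
No nonzero solution decays faster than the linear rate; see \cite{Beg}. So for the defocusing equation with $4/3<p<5/3$, the generic decay exponent in $L^r$ is exactly $\min\{\beta_r,3p/2-1\}$. The $L^\infty$ decay proved in \cite{FSZ} for $p=2$ persists for $5/3<p<2$ and breaks down below $5/3$.
\end{rem}

\subsection{A technical remark}
Let $R$ be large, and ignore small powers of $R$. Consider a free wave of frequency $R$ that has unit amplitude on the unit ball at time $0$. If it comes from a point source at time $-1/R$, its datum has $L^1$ norm $R^{-3/2}$, and at time $0$ it carries the diverging phase $e^{iR|x|^2/4}$.

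We show that this phase can be cancelled by a product of a \emph{bounded} number of free waves, each coming from only a few point sources. Each factor is responsible for a few digits of the position, as in a stack of Fresnel lenses. Since $f$ is not a polynomial, its expansion contains this product, however many factors it has. Since $f$ is homogeneous, the cost in amplitude is only the power $p+1$.

The waves cross for a time $1/R$. If their amplitude is $R^{1/(p+1)}$, they leave behind a nonoscillating bump of unit size. After rescaling to unit frequency, the datum has $L^1$ norm
\begin{equation}\label{count}
R^{\frac32-\frac2p+\frac1{p+1}}=R^{\frac{(3p+4)(p-1)}{2p(p+1)}},
\end{equation}
which is small exactly when $p<1$. It remains to show that everything else produced in the collision disperses, and that the bump survives forever next to radiation of much larger mass and energy.

Several ideas come from elsewhere. The construction was suggested by the theorem that only analytic functions operate on the Wiener algebra \cite{HKKR}. Refocusing is the source of the linear counterexample of Goldberg and Visan \cite{GV}. The creation of the zero mode by a resonant rectangle is familiar from geometric optics \cite{CDS}. We remove unwanted harmonics with the $U^2$ norm of Gowers \cite{Gow}, and we use non-admissible spacetime norms in the manner of Kato \cite{Kato} and \cite{CW}. The proof of Theorem \ref{thm3} adapts the argument of \cite{FSZ}.

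\subsection{Structure of the paper}
Section \ref{pre} recalls standard facts. Section \ref{con} constructs the colliding waves. Theorem \ref{thm1} is proved in Section \ref{s1}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s2}. Section \ref{fr} lists what is left open.

\section{Preliminaries}\label{pre}

We use the Strichartz estimates \cite{KT} and the standard Cauchy theory \cite{Caz}. For $p<4$, solutions with $H^1$ data are unique in $L^\infty_tH^1_x$ and depend continuously on the data. They are global and bounded in $H^1$ if $\lambda=1$, if $p<4/3$, or if the data are small. For data in $\Sigma$, the functions $u,\nabla u,Ju$ lie in $S$ on bounded time intervals.

The operator $J=2it\,e^{i|x|^2/4t}\nabla e^{-i|x|^2/4t}$ commutes with $i\partial_t+\Delta$, and
\[
Jf(u)=f_z(u)Ju-f_{\bar z}(u)\overline{Ju}.
\]
For $p\le1$ the derivatives of $f$ are H\"older continuous of order $p$. Hence
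\begin{equation}\label{chain}
|f(u)-f(v)|_J\lesssim(|u|+|v|)^p|u-v|_J+|u-v|^p|v|_J .
\end{equation}

The local Sobolev representation formula, applied to $e^{-i|x|^2/4t}v$, gives
\begin{equation}\label{sob}
|v|\lesssim K_t*|v|_J,\qquad K_t(x)=t^{-1}|x|^{-2}1_{|x|\le t}.
\end{equation}
Here $\|K_t*g\|_r\lesssim t^{\beta_n-\beta_r}\|g\|_n$ if $n\ge2$ and $0\le\beta_r-\beta_n\le1$, except when $(n,r)=(3,\infty)$. Also $\|K_t*g\|_\infty\lesssim t^{-1}\|g\|_2^{1/2}\|g\|_6^{1/2}$.

\begin{prop}[Strauss \cite{Str}]\label{strauss}
Let $1<p<4$. If $\epsilon=\|u_0\|_{H^1\cap L^{q'}}$ is small, then $u$ scatters and $\|u(t)\|_q\lesssim\epsilon\langle t\rangle^{-\beta}$.
\end{prop}

In this situation $\|f(u)\|_{q'}\lesssim\epsilon^{p+1}\langle t\rangle^{-\beta(p+1)}$, with $\beta<1<\beta(p+1)$. Duhamel's formula, \eqref{disp}, the Strichartz estimates and interpolation then give
\begin{equation}\label{strdiff}
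\|u(t)-e^{it\Delta}u_0\|_n\lesssim\epsilon^{p+1}t^{-\beta_n},\qquad 2\le n\le q .
\end{equation}

\section{The construction of colliding waves}\label{con}

Fix a small $\delta>0$. Let $R\to\infty$, and put
\[
\rho=R^{-\delta},\qquad h=\rho/R .
\]
Implicit constants may depend on $\delta$ but never on $R$. In expressions such as $\rho^{-C}R^{-c}$, the exponents $C,c>0$ depend only on $p$. We take $\delta$ so small that each of these finitely many expressions tends to zero.

\subsection{Factoring a polynomial phase}

\begin{lem}\label{fact}
Let $P$ be a real polynomial of one variable, of degree at most $d$, with coefficients $O(R)$. There are finite sums
\[
w_I^\pm(s,\ell)=\sum_\kappa c_\kappa e^{i(\kappa\ell-h\kappa^2s)},\qquad |\kappa|\lesssim R,\qquad \sum_\kappa|c_\kappa|=o(1/\rho),
\]
indexed by a finite set depending only on $d$ and $\delta$, with the following properties for $s$ in any fixed bounded interval.
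\begin{enumerate}
\item $|w_I^\pm|\le1+o(1)$ uniformly.
\item On $|\ell|\le1/2$, we have $|w_I^\pm|\to1$ and $e^{-iP(\ell)}\prod_Iw_I^+\overline{w_I^-}\to1$ in measure.
\end{enumerate}
\end{lem}

\begin{proof}
After a translation we may work on $0\le\ell<1$. Fix an integer $D\ge2$ with $(2d+3)/(2D-1)<\delta$, and set $\Lambda=\lceil R^{1/(2D-1)}\rceil$. Then $\rho\Lambda^{2d+3}\to0$.

Let $b_j(\ell)$ be the $j$th digit of $\ell$ in base $\Lambda$, and let $\ell_D=\sum_{j\le D}b_j(\ell)\Lambda^{-j}$. By Taylor's formula,
\[
P(\ell)=P(\ell_D)+P'(\ell_D)(\ell-\ell_D)+O(1/\Lambda).
\]
Expanding the powers of $\ell_D$ gives
\begin{equation}\label{digits}
P(\ell)=\sum_Ib_{j_1}(\ell)\cdots b_{j_n}(\ell)\,(\gamma_I+\kappa_I\ell)+O(1/\Lambda).
\end{equation}
Here $I=(j_1,\dots,j_n)$ runs over $\{1,\dots,D\}^n$ for $0\le n\le d$. The coefficients are real, and $|\kappa_I|\lesssim R\Lambda^{-j_1-\dots-j_n}$.

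For $0\le b<\Lambda$, let $\pi_b$ be the Fej\'er mean of order $\Lambda^2$ of the $1$-periodic indicator $1_b$ of $[b/\Lambda,(b+1)/\Lambda)$. Then $\pi_b\ge0$ and $\sum_b\pi_b=1$. The absolute values of the Fourier coefficients of all the $\pi_b$ add up to $O(\Lambda^2)$. Also
\begin{equation}\label{fejer}
\sum_b\|\pi_b-1_b\|_{L^1(0,1)}\lesssim\frac{\log\Lambda}{\Lambda}.
\end{equation}

Let $w_I^\pm$ solve $i\partial_sw+h\partial_\ell^2w=0$ with
\[
w_I^\pm(0,\ell)=\sum_{b_1,\dots,b_n}\ \prod_{k=1}^n\pi_{b_k}(\Lambda^{j_k-1}\ell)\ e^{\pm\frac i2b_1\cdots b_n(\gamma_I+\kappa_I\ell)} .
\]
Its coefficients have absolute sum $O(\Lambda^{2d})$. Its frequencies are $\pm\kappa_b+\kappa'$, where $\kappa_b=\frac12b_1\cdots b_n\kappa_I$. With $j=\max_k j_k$ we have
\[
|\kappa_b|\lesssim R\Lambda^{1-j},\qquad |\kappa'|\lesssim\Lambda^{j+1}.
\]
For the empty tuple, $|\kappa_b|\lesssim R$ and $\kappa'=0$. In all cases the frequencies are $O(R)$, and
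\[
h(\pm\kappa_b+\kappa')^2=h\kappa_b^2+O(\rho\Lambda^3).
\]
Therefore, up to a uniform error $O(\rho\Lambda^{2d+3})$, the evolution just multiplies the term indexed by $(b_1,\dots,b_n)$ by $e^{-ih\kappa_b^2s}$. This proves (1).

The maps $\ell\mapsto\Lambda^{j-1}\ell$ preserve measure modulo $1$. So by \eqref{fejer}, outside a set of measure $o(1)$ the term with $b_k=b_{j_k}(\ell)$ carries weight $1-o(1)$. The factor $e^{-ih\kappa_b^2s}$ is the same for both signs, and it cancels in $w_I^+\overline{w_I^-}$. Now (2) follows from \eqref{digits}.
\end{proof}

\subsection{Beams}
Our waves start at $t=-1/R$ and collide at $t=0$. For $t>-1/R$ put
\[
\theta=1+Rt,\qquad y=\frac x\theta,\qquad s=\frac t{h\theta},\qquad\text{so that}\quad\frac1\theta=1-\rho s .
\]
Define the pseudoconformal transform
\[
\PP V(t,x)=\theta^{-3/2}e^{iR|x|^2/4\theta}V(s,y).
\]
It takes solutions of $iV_s+h\Delta_yV=0$ to free waves, and $J\PP=\PP(y+2ihs\nabla_y)$.

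For $\chi\in C_c^\infty(B(0,2))$ and $k\in\R^3$, consider the free wave
\[
v_{\chi,k}=\PP\big[e^{i(k\cdot y-h|k|^2s)}(e^{-i\Delta/(R\theta)}\chi)(y-2hks)\big].
\]
Its value at $t=-1/R$ has Fourier transform
\[
(4\pi i/R)^{3/2}e^{i(2k\cdot\xi-|k|^2)/R}\chi\big(2(\xi-k)/R\big).
\]
Applying $J$ replaces $\chi$ by $y\chi+2iR^{-1}\nabla\chi$. We write $v^\circ_{\chi,k}$ for the same expression with $e^{-i\Delta/(R\theta)}\chi$ replaced by $\chi$.

A \emph{beam with velocity parameter} $a$, where $|a|\le3/2$, is a finite sum $v=\sum c_\iota v_{\chi_\iota,k_\iota}$ such that:
\begin{itemize}
\item $k_\iota=a/h+\kappa_\iota e$ for a single unit vector $e$, with $|\kappa_\iota|\lesssim R$;
\item the $\chi_\iota$ stay in a bounded subset of $C_c^\infty(B(0,2))$;
\item $\sum|c_\iota|\lesssim1/\rho$.
\end{itemize}
We define $v^\circ$ by linearity. The components of $Jv$ are beams with the same $a$ and $e$.

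The datum of a beam is a Schwartz function, and
\begin{equation}\label{data}
\operatorname{supp}\widehat v\subset B(0,2/h),\qquad \|v(-1/R)\|_1\lesssim\rho^{-1}R^{-3/2}.
\end{equation}
For $2\le n\le\infty$, the Hausdorff--Young inequality gives $\|e^{i\tau\Delta}\chi\|_n\lesssim1$ and $\|e^{i\tau\Delta}\chi-\chi\|_n\lesssim|\tau|$. Hence
\begin{align}
\||v|_J\|_n&\lesssim\rho^{-1}\theta^{-\beta_n}&&\text{for }\theta>0,\label{b1}\\
\||v-v^\circ|_J\|_n&\lesssim\rho^{-1}R^{-1/2}\theta^{-\beta_n}&&\text{for }\theta\ge R^{-1/2}.\label{b2}
\end{align}

\subsection{The collision}
Given parameters $a_0,\dots,a_M\in\R^3$, define on $\mathbb C^{M+1}$ the $C^1$ function
\[
G(z)=f\Big(\sum_jz_j\Big)-\sum_af\Big(\sum_{j:\,a_j=a}z_j\Big).
\]
It measures the interaction between different velocities.

\begin{prop}\label{coll}
Let $0<p<2$, and let $\psi=0$ or $\psi=R|x|^2/(4(\theta-2))$. There are $a_0,\dots,a_M$, a compact set $\mathcal Q\subset\R^4$, and $B_*\in C_c^\infty(\R^4)$ with $\int B_*\ne0$, such that the following holds.

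For every $\varepsilon>0$ and all large $R$ there are beams $v_j$ with velocity parameters $a_j$, such that each $v^{(a)}=\sum_{a_j=a}v_j$ is a beam, and the function
\[
B(\sigma,x)=\big(e^{-i\psi}G(v_0^\circ,\dots,v_M^\circ)\big)(h\sigma,x)
\]
is supported in $\mathcal Q$ and satisfies
\begin{equation}\label{clean}
\|\widehat B-\widehat{B_*}\|_{L^\infty(\R^4)}\le\varepsilon .
\end{equation}
Moreover, on any fixed bounded set of $(\sigma,x)$ and for large $R$,
\begin{equation}\label{der}
|(h\nabla)^kv_j^\circ(h\sigma,x)|\le3,\qquad k=0,1,2 .
\end{equation}
The constants in \eqref{data}--\eqref{b2} may depend on $\varepsilon$.
\end{prop}

\begin{proof}
\emph{Step 1: the phase.} The function $\Theta=R|x|^2/4\theta-\psi$ equals
\[
\frac{R|y|^2}{4(1-\rho s)}\qquad\text{or}\qquad\frac{R|y|^2}{2(1-2\rho s)} .
\]
Fix an integer $d>1+1/\delta$ and a set $\mathcal A$ of $d+1$ points in $(0,1)$. For $n\le d$, the polynomials $(y_i-2cs)^n$, $c\in\mathcal A$, span the homogeneous polynomials of degree $n$ in $(s,y_i)$. Expanding $\Theta$ in $\rho s$, we obtain on bounded sets
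\[
-\Theta=\sum_{i=1}^3\sum_{c\in\mathcal A}P_{i,c}(y_i-2cs)+O(R\rho^{d-1}).
\]
The $P_{i,c}$ have degree at most $d$ and coefficients $O(R)$, and the error is $o(1)$.

\emph{Step 2: the beams.} We list quadruples $(a_j,e^{(j)},w_j,\nu_j)$. The first three have $w_j=1$, any unit vector $e^{(j)}$, and
\[
(a_0,\nu_0)=(e_1,1),\qquad(a_1,\nu_1)=(e_2,1),\qquad(a_2,\nu_2)=(e_1+e_2,-1).
\]
The others are $(ce_i,e_i,w_I^\pm,\pm1)$, where $w_I^\pm$ comes from Lemma \ref{fact} applied to $P_{i,c}$. Then
\begin{equation}\label{res}
\sum\nu_j=1,\qquad\sum\nu_ja_j=0,\qquad\sum\nu_j|a_j|^2=0 .
\end{equation}

Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. With a small constant $\mu$ chosen in Step 3, put
\[
\chi_0=\chi,\qquad\chi_1=\chi_2=\mu\chi(100\,\cdot),\qquad\chi_j=\mu\chi\quad(j\ge3).
\]
For $j\ge1$ choose a unit vector $\omega_j$ orthogonal to $a_0$ and $a_j$. For $N\in[0,N_0]^M$ set
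\[
\varphi_j(y)=\nu_jN_j(\omega_j\cdot y)^2,\qquad\varphi_0(y)=-\sum_{j\ge1}N_j(\omega_j\cdot y)^2 .
\]
If $w_j$ has coefficients $c_\kappa$, define
\[
v_j=\sum_\kappa c_\kappa\,v_{\chi_je^{i\varphi_j},\ a_j/h+\kappa e^{(j)}} .
\]
Equal velocities come with equal directions $e^{(j)}$, so each $v^{(a)}$ is a beam.

The function $v_j^\circ$ is supported where $|y-2a_js|\le2+O(\rho|s|)$. Thus the supports for different velocities meet only in a fixed bounded set of $(s,y)$. On such a set $(\sigma,x)=(s,y)+O(\rho)$. This gives $\mathcal Q$.

Since $h|\kappa|\lesssim\rho$ and $\rho\sum|c_\kappa|\to0$, we have uniformly on bounded sets
\begin{gather*}
v_j^\circ=e^{iR|x|^2/4\theta}e^{i\varphi_j(x)}V_j+o(1),\\
V_j=\chi_j(y-2a_js)\,e^{i(a_j\cdot y-|a_j|^2s)/h}\,w_j\big(s,e^{(j)}\cdot(y-2a_js)\big).
\end{gather*}
For the same reason, $h\nabla$ acts on $v_j^\circ$ and on $h\nabla v_j^\circ$ as multiplication by $ia_j$, up to $o(1)$. This proves \eqref{der}. By gauge invariance,
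\[
B=e^{i\Theta}G\big((e^{i\varphi_j}V_j)_j\big)+o(1)\quad\text{on }\mathcal Q .
\]
The $V_j$ do not depend on $N$.

\emph{Step 3: the wanted harmonic.} For $n\in\mathbb Z^{M+1}$, let $G_n(z)$ be the $n$th Fourier coefficient of $\vartheta\mapsto G((e^{i\vartheta_j}z_j)_j)$. It vanishes unless $\sum n_j=1$.

No entry of $\nu$ is zero. So only the first term of $G$ contributes to $G_\nu$, and $G_\nu(z)=0$ if $z_1z_2=0$. For $|Z|<1$ we expand
\[
f(1+Z)=(1+Z)^{1+p/2}(1+\bar Z)^{p/2}.
\]
If $|z_0|=1$ and $\sum_{j\ge1}|z_j|<1$, this gives
\[
G_\nu(z)=\prod_{\nu_j=1}z_j\prod_{\nu_j=-1}\bar z_j\cdot\Gamma(|z_1|^2,\dots,|z_M|^2).
\]
Here $\Gamma$ is a real power series with
\[
\Gamma(0)=\prod_{k=0}^{M/2-1}\Big(1+\frac p2-k\Big)\Big(\frac p2-k\Big)\ne0,
\]
because $p/2$ is not an integer. Fix $\mu<1/(2M)$ so small that $\Gamma$ has no zeros on $[0,\mu^2]^M$.

Where $V_1V_2\ne0$ we have $|s|\le1/50$ and $|y|\le1/10$. There $|y-2a_js|\le1/2$ for all $j$. By \eqref{res}, Step 1 and Lemma \ref{fact}, $e^{i\Theta}G_\nu(V)$ converges boundedly in measure to
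\[
B_*(\sigma,x)=\mu^{M-2}\zeta_1\zeta_2\,\Gamma(\zeta_1^2,\zeta_2^2,\mu^2,\dots,\mu^2),\qquad\zeta_j=\chi_j(x-2a_j\sigma).
\]
This function is smooth, compactly supported, nonzero and of one sign.

\emph{Step 4: the other harmonics.} By Fej\'er's theorem, $G-G_\nu$ is a uniform limit, on bounded sets, of finite linear combinations of the $G_n$ with $n\ne\nu$. So it suffices to treat finitely many such $n$. Each contributes a multiple of
\[
B_n=b_n\exp\Big(i\sum_{j\ge1}N_j(\nu_jn_j-n_0)(\omega_j\cdot x)^2\Big),
\]
where $b_n=1_{\mathcal Q}e^{i\Theta}G_n(V)$ is bounded and independent of $N$.

Some $\nu_jn_j-n_0$ is nonzero. Otherwise $n=n_0\nu$, and then $\sum n_j=1$ forces $n=\nu$. By Bernstein's inequality and Plancherel's theorem,
\[
\|\widehat{B_n}\|_\infty^4\lesssim\|\widehat{B_n}\|_4^4=C\iiint B_n(Y)\overline{B_n(Y+k)}\,\overline{B_n(Y+k')}B_n(Y+k+k').
\]
The integrand depends on $N$ only through the factor
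\[
\exp\Big(2i\sum_jN_j(\nu_jn_j-n_0)(\omega_j\cdot k)(\omega_j\cdot k')\Big),
\]
where $\omega_j$ is paired with the spatial components. The average of this factor over $[0,N_0]^M$ tends to $0$ for almost every $(k,k')$ as $N_0\to\infty$. Hence the average of $\|\widehat{B_n}\|_\infty^4$ tends to $0$, uniformly in $R$.

We fix $N_0$ large in terms of $\varepsilon$. For each large $R$, some $N\in[0,N_0]^M$ then gives \eqref{clean}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s1}

In this section $\lambda=-1$ and $4/5<p<1$. Thus
\[
\frac65<\alpha<\frac32,\qquad\frac37<\beta<\frac12,\qquad\beta(p+1)<1 .
\]
The energy is $E(w)=\frac12\|\nabla w\|_2^2-\frac1q\|w\|_q^q$.

\subsection{Persistence of a wave of negative energy}
For functions on $[1,\infty)\times\R^3$, let $\|g\|_\XX$ be the infimum of
\[
\sup_tt^{\beta_{2p+2}}\|g_1(t)\|_{2p+2}+\sup_tt^\beta\|g_2(t)\|_q+\|g_3\|_S
\]
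over all nonnegative $g_1,g_2,g_3$ with $|g|\le g_1+g_2+g_3$. The next proposition assumes no bound on the mass or the energy of the perturbation.

\begin{prop}\label{pers}
Let $w_1\in\Sigma$ with $E(w_1)<0$. There is $\eta>0$ with the following property. If $z$ is a free wave with data in $\Sigma$ and $\||z|_J\|_\XX\le\eta$, then the solution with $u(1)=w_1+z(1)$ satisfies $\liminf_{t\to\infty}\|u(t)\|_q>0$.
\end{prop}

\begin{proof}
\emph{Step 1: the radiation.} Let $v$ be the solution of \eqref{nls} with $v(1)=z(1)$. Suppose that $|v|_J\le g_1+g_2+g_3$ on $[1,T]$, with the three norms above at most $\eta'$. By \eqref{sob},
\[
\|v(t)\|_r\lesssim\eta't^{-\beta_r},\qquad2p+2\le r\le6 .
\]
Using $r=2p+2$, $r=2q$ and $r=6$ in turn, we get
\[
\||v|^p(g_1+g_2)\|_2\lesssim\eta'^{\,p+1}t^{-\alpha},\qquad\||v|^pg_3\|_{6/(3+p)}\lesssim\eta'^{\,p+1}t^{-p}.
\]
The first bound is in $L^1_t$. The second is in $L_t^{4/(4-p)}$ because $p>4/5$, and $(\frac4{4-p},\frac6{3+p})$ is a dual Strichartz pair.

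Since $|f(v)|_J\lesssim|v|^p|v|_J$, we obtain $\||v-z|_J\|_{S[1,T]}\lesssim\eta'^{\,p+1}$. A continuity argument for this Strichartz norm gives $\||v|_J\|_\XX\lesssim\eta$. In particular $\|v(t)\|_6\to0$. By conservation of mass, $\|v(t)\|_q\to0$ as well.

Fix corresponding $g_1,g_2,g_3$. By \eqref{sob}, $|v|^p\lesssim V_1+V_2$, where
\[
V_1=(K_t*g_1)^p+(K_t*g_3)^p,\qquad V_2=(K_t*g_2)^p .
\]
Since $2p+2>3$,
\[
\|V_1\|_\infty\lesssim\eta^pt^{-\alpha}+\eta^{p/2}t^{-p}\|g_3\|_6^{p/2}.
\]
Define $b$ by $p/b=1/q-1/3$, so that $b>3$. Using $p>4/5$ again, we find
\begin{equation}\label{pot}
\|V_1\|_{L^1_tL^\infty_x}\lesssim\eta^p,\qquad\|V_2(t)\|_b\lesssim\eta^pt^{-p(1+\beta)}\le\eta^pt^{-8/7}.
\end{equation}

\emph{Step 2: the remainder.} The function $w=u-v$ satisfies $w(1)=w_1$ and
\[
iw_t+\Delta w=-f(w)-F,\qquad F=f(v+w)-f(v)-f(w).
\]
By the H\"older continuity of $f'$,
\[
|F|\lesssim|v|^p|w|,\qquad|JF|\lesssim|v|^p|Jw|+|w|^p|Jv| .
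\]
We recover $\nabla F$ from $2it\nabla=J-x$. This avoids $\nabla v$, which is large. With $\DD=|w|+|\nabla w|+|x||w|/t$, we get
\begin{equation}\label{force}
|F|+|\nabla F|+\frac{|x|}t|F|\lesssim(V_1+V_2)\DD+V_3,\qquad V_3=t^{-1}|w|^p|Jv| .
\end{equation}

Let $L$ be a large constant, and suppose that on $[1,T]$
\begin{equation}\label{boot}
\|w\|_2\le2\|w_1\|_2,\qquad E(w)\le\tfrac12E(w_1),\qquad\|xw\|_2\le Lt .
\end{equation}
Since $p<4/3$, the Gagliardo--Nirenberg inequality gives $\|w\|_{H^1}\le C_1$, with $C_1$ depending only on $w_1$ and $p$. Placing $w$ in $L^{2p+2}$, $L^{2q}$ and $L^{3p}$, we get
\[
\|V_3\|_2\lesssim t^{-1}\big(\|g_1\|_{2p+2}+\|g_2\|_q+\|g_3\|_6\big),
\]
and so $\|V_3\|_{L^1_tL^2_x}\lesssim\eta$.

On $I_k=[k,k+1]\cap[1,T]$, the functions $w$, $\nabla w$ and $Jw/k$ solve linear Schr\"odinger equations with forcing $O\big((|w|^p+V_1+V_2)\DD+V_3\big)$. The potential $|w|^p$ is bounded in $L^{6/p}$, and $6/p>3/2$. Strichartz estimates on a bounded number of subintervals give $\|\DD\|_{S(I_k)}\le C_L$, uniformly in $k$. Summing in $k$ with \eqref{pot}, we obtain
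\begin{equation}\label{sum}
\int_1^T\!\!\int\Big((V_1+V_2)(\DD^2+|w|^q)+V_3\DD\Big)\,dx\,dt\le C_L\eta^p .
\end{equation}

We now use the mass, energy and variance identities for the forced equation. They hold at this regularity by the usual Strichartz argument \cite{Oz}. They give
\begin{gather*}
\Big|\frac d{dt}\|w\|_2^2\Big|+\Big|\frac d{dt}E(w)\Big|\lesssim\int|F|\big(|w|+|w|^{p+1}\big)+|\nabla F||\nabla w|,\\
\frac d{dt}\|xw\|_2^2\le4\|xw\|_2\|\nabla w\|_2+2\int|x|^2|F||w| .
\end{gather*}
By $|F|\lesssim|v|^p|w|$, \eqref{force} and \eqref{sum}, the mass and energy of $w$ change by at most $C_L\eta^p$. Similarly,
\[
\|xw(t)\|_2^2\le\|xw_1\|_2^2+(2C_1L+C_L\eta^p)t^2 .
\]
Choosing $L$ large and then $\eta$ small improves \eqref{boot}. So \eqref{boot} holds for all $t\ge1$.

It follows that $\|w(t)\|_q^q\ge\frac q2|E(w_1)|$ for all $t\geq1$. Since $\|v(t)\|_q\to0$, the proof is complete.
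\end{proof}

\subsection{The collision as an impulse}
Apply Proposition \ref{coll} with $\psi=0$. Since $q>2$, we can fix $A$ so large that
\[
\Phi(x)=iA\int B_*(\sigma,x)\,d\sigma\in C_c^\infty(\R^3)
\]
has negative energy. Neither $A$ nor $\Phi$ depends on $\varepsilon$ or $R$. Put
\[
v=\sum_jv_j,\qquad m=(A/h)^{1/(p+1)}v .
\]
Let $t_*$ be the time at which $\theta=\rho^{-30}$, and let $I_0=[-1/R,t_*]$. Then $|I_0|=\rho^{-30}R^{-1}\to0$.

We use the spaces
\[
Y=L_t^{p+1}L_x^q,\qquad\mathcal N=L^1_tL_x^{q'}+L^1_tL^2_x .
\]
Because $\beta(p+1)<1$, the bound \eqref{disp} and the Strichartz estimates show that the Duhamel operator maps $\mathcal N$ to $Y(I)$ with norm $O(|I|^c)$ when $|I|\le1$.

For free waves set $\|z\|_Z=\||z|_J\|_{Y(0,1)}+\||z|_J\|_\XX$. The same estimates give
\begin{equation}\label{Z}
\Big\|\int_Ie^{i(t-t')\Delta}F(t')\,dt'\Big\|_Z\lesssim
\begin{cases}
\||F|_J\|_{\mathcal N(I)},&I\subset[-1,\frac12],\\
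\||F|_J\|_{L^1_tL^2_x(I)},&I\subset[-1,1].
\end{cases}
\end{equation}

By \eqref{b1}, $\||m|_J\|_n^{p+1}\lesssim\rho^{-3}R\,\theta^{-(p+1)\beta_n}$. Also $dt=d\theta/R$ and $(p+1)\beta_{2p+2}=\alpha>6/5$. Hence
\begin{equation}\label{m1}
\||m|_J\|_{Y(I_0)}\lesssim\rho^{-C},
\end{equation}
and for every $n\ge2p+2$,
\begin{equation}\label{m2}
\||m|_J\|_{L_t^{p+1}L_x^n(t_*,\infty)}+\||m|_J\|_\XX=o(1).
\end{equation}

\begin{lem}\label{imp}
Given $\eta>0$, we have for small $\varepsilon$ and then large $R$
\[
\Big\|i\int_{I_0}e^{i(t-t')\Delta}f(m(t'))\,dt'-e^{it\Delta}\Phi\Big\|_Z\le\eta .
\]
\end{lem}

\begin{proof}
We have $f(m)=Ah^{-1}f(v)$. By \eqref{b1} and \eqref{Z}, the times with $\theta\le R^{-1/2}$ contribute $O(\rho^{-C}R^{-c})$. For the remaining times write
\[
f(v)=\sum_af(v^{(a)})+G(v_0^\circ,\dots,v_M^\circ)+\text{error}.
\]
By \eqref{chain}, \eqref{b1}, \eqref{b2} and \eqref{Z}, the error contributes $O(\rho^{-C}R^{-p/2})$.

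\emph{Self-interaction of a beam.} Here we use that the sources of a beam lie on a line. Let $F$ be $f(v^{(a)})$ or a component of $Jf(v^{(a)})$. Write
\[
v^{(a)}=\PP(e^{ia\cdot y/h}W),\qquad Jv^{(a)}=\PP(e^{ia\cdot y/h}W').
\]
The functions $W$ and $W'$ are $O(1/\rho)$ in $L^{2p+2}_y$. So are their derivatives orthogonal to $e$, and $R^{-1}$ times their derivatives along $e$.

We have $F=\theta^{-\alpha}\PP(e^{ia\cdot y/h}F_1)$, where $F_1$ is $f(W)$ or a component of $f_z(W)W'-f_{\bar z}(W)\overline{W'}$. Thus $\|F_1\|_2\lesssim\rho^{-2}$, and
\[
\|F_1(\cdot+k)-F_1\|_2\lesssim\rho^{-2}\min\{1,R|k_e|+|k_\perp|\}^p .
\]
Since $p>1/2$, this implies
\[
\|\langle(\xi_e/R,\xi_\perp)\rangle^{1/2}\widehat{F_1}\|_2\lesssim\rho^{-2}.
\]
Now $1/q'-1/2=\beta/3$ and $\beta<1/2$. So H\"older's inequality gives $\|\widehat{F_1}\|_{q'}\lesssim\rho^{-2}R^{\beta/3}$.

For any $V$, at a fixed time,
\[
|e^{-i(t+1/R)\Delta}\PP V|(x)=(R/4\pi)^{3/2}|\widehat V(-Rx/2)| .
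\]
Therefore $\|e^{-i(t+1/R)\Delta}F(t)\|_{q'}\lesssim\rho^{-2}\theta^{-\alpha}R^{-2\beta/3}$. We multiply by $A/h$, integrate over $\theta\ge R^{-1/2}$ and apply \eqref{disp}. The contribution to the $Z$ norm is
\[
O\big(\rho^{-3}R^{(\alpha-1)/2-2\beta/3}\big)=O\big(\rho^{-3}R^{1/4-2/7}\big)=o(1).
\]

\emph{The collision.} The remaining term is $e^{it\Delta}H$, where
\[
H=iA\int e^{-ih\sigma\Delta}B(\sigma)\,d\sigma,\qquad\widehat H(\xi)=iA\widehat B(-h|\xi|^2,\xi).
\]
Since $\widehat{B_*}$ is a Schwartz function, \eqref{clean} gives for large $R$
\begin{equation}\label{Hs}
\|\widehat H-\widehat\Phi\|_\infty\le2A\varepsilon .
\end{equation}

We claim that $\langle x\rangle H$ is bounded and tight in $L^2$, uniformly in $\varepsilon$ once $R$ is large. Let $\zeta$ be a cutoff equal to $1$ on $\mathcal Q$. Let $G'$ be a smooth function that approximates $G$ in $C^1$ on $\{\max|z_j|\le3\}$. Split
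\[
B=\zeta G'(v^\circ)+\zeta(G-G')(v^\circ),\qquad v^\circ=(v_j^\circ)_j .
\]
We use $xe^{-ih\sigma\Delta}=e^{-ih\sigma\Delta}(x+2ih\sigma\nabla)$ and \eqref{der}. The first part contributes a function $H'$ with $\|\langle x\rangle^2H'\|_2\le C(G')$. The second contributes a function $H''$ with $\|\langle x\rangle H''\|_2\le C\|G-G'\|_{C^1}$. The claim follows.

So there is $L$, independent of $\varepsilon$, such that the free evolution of $(1-\chi(x/L))(H-\Phi)$ has $Z$ norm at most $\eta/3$.

Let $H_1=\chi(x/L)(H-\Phi)$. By \eqref{disp}, $\||e^{it\Delta}H_1|_J\|_q\le C_Lt^{-\beta}$. This is as small as we like in $Y(0,t_0)$ if $t_0$ is small.

For $t\ge t_0$, the functions $e^{i|x|^2/4t}\chi(x/L)$ and $xe^{i|x|^2/4t}\chi(x/L)$ have Fourier transforms bounded in $L^1$. The formula for the free kernel and \eqref{Hs} then give
\[
\||e^{it\Delta}H_1|_J\|_\infty\le C_{L,t_0}\,\varepsilon\,t^{-3/2}.
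\]
Interpolation with $L^2$ yields $\||e^{it\Delta}H_1|_J\|_q\le C_{L,t_0}\varepsilon^{p/q}t^{-\beta}$ for $t\geq t_0$. Taking $\varepsilon$ small finishes the proof.
\end{proof}

\subsection{Concluding the proof}
Let $u$ solve the equation in \eqref{nls} with $u(-1/R)=m(-1/R)$. Let $U$ be the solution with $U(0)=\Phi$. Then $|U|_J\in Y(0,1)$, $U(1)\in\Sigma$ and $E(U(1))<0$. Let $\eta>0$ be small. The constants multiplying powers of $\eta$ below depend only on $U$ and $p$.

\emph{The interval $I_0$.} Here
\[
\||u-m|_J\|_Y\lesssim|I_0|^c\big(\||m|_J\|_Y+\||u-m|_J\|_Y\big)^{p+1}.
\]
By \eqref{m1} and a continuity argument, the left side is $O(\rho^{-C}R^{-c})$. Then \eqref{chain} gives
\[
\||f(u)-f(m)|_J\|_{L^1_tL_x^{q'}(I_0)}=o(1).
\]
Also $\||f(U)|_J\|_{L^1_tL_x^{q'}(0,t_*)}=o(1)$. By Lemma \ref{imp} and \eqref{Z}, the function $\varrho=u-m-U$ satisfies, for $t\ge t_*$,
\[
\varrho(t)=z(t)+i\int_{t_*}^te^{i(t-t')\Delta}\big(f(u)-f(U)\big)\,dt',
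\]
where $z$ is a free wave with $\|z\|_Z\le2\eta$.

\emph{The interval $[t_*,1]$.} We use
\begin{align*}
|f(u)-f(U)|&\lesssim(|U|+|m|+|\varrho|)^p(|m|+|\varrho|),\\
|J(f(u)-f(U))|&\lesssim(|U|+|m|+|\varrho|)^p(|Jm|+|J\varrho|)+(|m|+|\varrho|)^p|JU| .
\end{align*}
A product $|g|^p|g'|$ with both factors in $Y$ lies in $L^1_tL_x^{q'}$. A product that involves $m$ or $Jm$ is placed in $L^1_tL^2_x$. For this we use \eqref{m2} with $n=2q$, $2q/(2-p)$ or $2p+2$, and we gain a factor $o(1)$.

Divide $[t_*,1]$ into consecutive intervals $I_1,I_2,\dots$ of length at most $\tau$, with $O(1/\tau)$ intervals in all. As long as $\|\varrho\|_Y\le1$,
\[
\|\varrho\|_{Y(I_k)}\le2\eta+C\tau^c\sum_{1\le j\le k}\|\varrho\|_{Y(I_j)}+o(1).
\]
Fix $\tau$ with $C\tau^c\le1/2$. Induction and continuity give $\|\varrho\|_{Y(t_*,1)}\le C\eta$. The estimate for $J\varrho$ is linear in $J\varrho$, with an additional source of size $C\eta^p$. The same induction gives $\|J\varrho\|_{Y(t_*,1)}\le C\eta^p$. Consequently
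\[
\||f(u)-f(U)|_J\|_{\mathcal N(t_*,1)}\le C\eta^p .
\]
On $[1/2,1]$, the inequality \eqref{sob} bounds $U$ and $\varrho$ in $L_t^{p+1}L_x^{2q}$ by the $Y$ norms of $|U|_J$ and $|\varrho|_J$. On this interval all the products can therefore be placed in $L^1_tL^2_x$, with total norm at most $C\eta^{p^2}$.

\emph{The interval $[1,\infty)$.} The free wave that equals $u(1)-U(1)$ at time $1$ is
\[
z^*=m+z+i\int_{t_*}^1e^{i(t-t')\Delta}\big(f(u)-f(U)\big)\,dt' .
\]
By \eqref{m2} and \eqref{Z}, $\||z^*|_J\|_\XX\le C\eta^{p^2}$. Choose $\eta$ so small that Proposition \ref{pers} applies with $w_1=U(1)$, and then fix $\varepsilon$. For all large $R$ we obtain $\liminf_{t\to\infty}\|u(t)\|_q>0$.

\emph{Rescaling.} The function $h^{2/p}u(h^2t-1/R,hx)$ also solves \eqref{nls}, and its $L^q$ norm also has positive lower limit. By \eqref{data}, its datum is a Schwartz function in $X$ of norm
\[
\lesssim h^{\frac2p-3-\frac1{p+1}}\rho^{-1}R^{-\frac32}\le\rho^{-C}R^{\frac32-\frac2p+\frac1{p+1}} .
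\]
By \eqref{count} and $p<1$, this tends to $0$ as $R\to\infty$.

Finally, suppose the solution scattered in $L^2$. At large times it would be a sum of a term small in $L^2$ and a term small in $L^\infty$. It is bounded in $L^2\cap L^6$, so its $L^q$ norm would tend to $0$. This is a contradiction, and Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorems \ref{thm2}, \ref{thm3}}\label{s2}

\subsection{Proof of Theorem \ref{thm2}}
Now $1<p<5/3$, so that $\kappa=3(p-1)/2<1$ and $\beta<1$.

We first record a form of H\"older's inequality. Let $0<\theta<2$ and $L>0$. Suppose that $\|g_i\|_n\le A_i(L\theta)^{-\beta_n}$ for $i=1,2$ and $2\le n\le q$. Suppose also that $\|\phi\|_n\le(L(2-\theta))^{-\beta_n}$ for $n\ge2$. Then
\begin{equation}\label{hol}
\int|g_1||g_2|^p|\phi|\,dx\lesssim A_1A_2^pL^{-\alpha}\big(\theta^{-\kappa}+(2-\theta)^{-\beta}\big).
\end{equation}
For $\theta\le1$, place $g_1,g_2$ in $L^{p+1}$ and $\phi$ in $L^\infty$. For $\theta\ge1$, place all three in $L^q$. The right side of \eqref{hol} is integrable in $\theta$.

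\emph{Step 1: the first iterate.} Let $\phi_0=e^{-|x|^2/4}$, and set
\[
\mathcal I_T(g)=\int_0^{2T}\langle f(e^{it\Delta}g),e^{i(t-2T)\Delta}\phi_0\rangle\,dt .
\]
We claim that for every small $\delta$ and all large $T$ there is $g\in X$ with
\begin{equation}\label{first}
\|g\|_1=1,\qquad|\mathcal I_T(g)|\gtrsim T^{1-\alpha-7\delta}.
\end{equation}

Apply Proposition \ref{coll} with $\psi=R|x|^2/(4(\theta-2))$ and $\varepsilon=\frac12|\int B_*|$. Choose $R$ so that $T=1/(Rh^2)=R/\rho^2$. Put
\[
\phi(t)=T^{3/2}e^{i(t-1/R)\Delta}[\phi_0(\cdot/h)].
\]
By the formula for a Gaussian, $\|\phi\|_n\lesssim\rho^{-3/2}(2-\theta)^{-\beta_n}$. For $(t/h,x)\in\mathcal Q$, the function $\phi$ is a unimodular constant times $e^{i\psi}(1+o(1))$. So \eqref{clean} at frequency zero gives
\[
\Big|\iint G(v_0^\circ,\dots,v_M^\circ)\bar\phi\,dx\,dt\Big|\gtrsim h=\rho/R,
\]
where the integral is over $|t|<1/R$.

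By \eqref{b1}, \eqref{b2} and \eqref{hol} with $L=1$, replacing each $v_j^\circ$ by $v_j$ changes this integral by $O(\rho^{-C}R^{-1-c})=o(h)$. The times with $\theta\le R^{-1/2}$ are included in this error because $\kappa<1$.

By the definition of $G$, one of the free waves $\tilde v=\sum_jv_j$ or $\tilde v=v^{(a)}$ satisfies $|\iint f(\tilde v)\bar\phi|\gtrsim h$. Let $g(x)=\tilde v(-1/R,hx)$. By \eqref{data}, $g\in X$ and $\|g\|_1\lesssim T^{3/2}/\rho$. By scaling,
\[
|\mathcal I_T(g)|\gtrsim h^{-4}T^{-3/2}=\rho^4T^{5/2}.
\]
After normalizing $g$, the lower bound becomes $\rho^{p+5}T^{1-\alpha}$. This proves \eqref{first}.

\emph{Step 2: the solution.} Let $u$ have datum $\epsilon g$, where $\epsilon=T^{-8\delta}$. By Duhamel's formula, \eqref{strdiff}, and \eqref{hol} with $L=T$ and $\theta=t/T$,
\[
\langle u(2T),\phi_0\rangle=-i\lambda\epsilon^{p+1}\mathcal I_T(g)+O(\epsilon^{2p+1}T^{1-\alpha})+O(T^{-3/2}).
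\]
Since $\alpha-1<3/2$, the first term dominates for small $\delta$. Thus
\begin{equation}\label{low}
|\langle u(2T),\phi_0\rangle|\gtrsim T^{1-\alpha-31\delta}.
\end{equation}

\emph{Step 3: genericity.} For $k\geq1$, let $\mathcal O_k$ be the set of $u_0\in\mathcal B$ such that
\[
t^{\alpha-1+1/k}|\langle u(t),\phi_0(\cdot-x_0)\rangle|>k
\]
for some $t\ge k$ and $x_0\in\R^3$. It is open by continuous dependence.

To prove density, fix $u_0\in\mathcal B$. Choose $31\delta<1/k$ and $T$ large. Consider the data $u_0+\epsilon g(\cdot-x_n)$ with $|x_n|\to\infty$, and translate the solutions by $-x_n$. The translated data converge weakly in $H^1$ to $\epsilon g$.

The translated solutions are bounded in $L^\infty_tH^1_x\cap W^{1,\infty}_tH^{-1}_x$. By local compactness and uniqueness in $L^\infty_tH^1_x$, they converge weakly at each time to the solution of Step 2. By \eqref{low}, $u_0+\epsilon g(\cdot-x_n)\in\mathcal O_k$ for large $n$. Since $\epsilon$ can be taken arbitrarily small, $\mathcal O_k$ is dense.

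Baire's theorem and the bound $|\langle u,\phi_0(\cdot-x_0)\rangle|\lesssim\|u\|_r$ complete the proof. \qed

\subsection{Proof of Theorem \ref{thm3}}
By \cite{GVe} and the Strichartz estimates, $u$ is bounded in $H^1$ and lies in $S(\R)$.

First let $r<6$ be close to $6$. Put $n=pr/(r-2)\in(2,6)$ and $k(t)=\|u(t)\|_n^p$. The function $A(t)=t^{\beta_r}\|u(t)\|_r$ is locally bounded, and by \eqref{disp}
\[
A(t)\le C+C\int_0^t\big(s^{-\beta_r}+(t-s)^{-\beta_r}\big)k(s)A(s)\,ds .
\]
We have $k\in L^a\cap L^\infty$, where $1/a=3p/4-\beta_r$. Since $p>4/3$, we have $1/a>1-\beta_r$.

Consequently the integral of the kernel against $k\,1_{[T_0,\infty)}$ tends to $0$ as $T_0\to\infty$, uniformly in $t$. For large $T_0$ we get $A(t)\le C(T_0)+\frac12\sup_{s\le t}A(s)$. So $A$ is bounded. By interpolation with the mass,
\begin{equation}\label{lin}
\|u(t)\|_r\lesssim\langle t\rangle^{-\beta_r},\qquad2\le r<6 .
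\end{equation}

Now let $r\ge6$. The exponent $(p+1)r'$ lies in $[2,6)$, so \eqref{lin} gives $\|f(u(s))\|_{r'}\lesssim\langle s\rangle^{\beta_r-\alpha}$. The linear term and the Duhamel integral over $[0,t/2]$ are therefore bounded in $L^r$ by
\[
Ct^{-\beta_r}\Big(1+\int_0^{t/2}\langle s\rangle^{\beta_r-\alpha}ds\Big).
\]
This is the asserted rate.

For the integral over $[t/2,t]$ we apply the Sobolev embedding first, as in \cite{FSZ}. Choose $r_0\in(3p,6)$ and let $1/n=1/2-p/r_0$. Then $3<n<6$, so $W^{1,n}\subset L^r$. Also $\|f(u)\|_{W^{1,n'}}\lesssim\|u\|_{r_0}^p\|u\|_{H^1}$. This part is thus bounded by
\[
Ct^{-p\beta_{r_0}}\int_{t/2}^t(t-s)^{-3p/r_0}ds\lesssim t^{1-\alpha},
\]
which completes the proof. \qed

\section{Further remarks}\label{fr}

1. \emph{The remaining powers.} Theorem \ref{thm1} does not cover $2/3<p\le4/5$. The collision exists for these powers, but our control of the radiation uses only one power of $J$, and this needs $p>4/5$. We make no claim at $p=1$, and we do not know whether the logarithm in Theorem \ref{thm3} is needed.

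2. \emph{The defocusing case below the Strauss exponent.} The collision does not depend on the sign of the nonlinearity, but Proposition \ref{pers} needs negative energy. We do not know whether all defocusing solutions with data in $X$ scatter in $L^2$ when $2/3<p<1$.

3. \emph{Algebraic powers.} For even $p$ the coefficient $\Gamma(0)$ vanishes once $M$ is large, so the construction gives nothing. In particular it has no bearing on the problem, recalled in \cite{FSZ}, of global well-posedness and scattering for the cubic equation with general data in $\dot H^{1/2}$.

\end{document}
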